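\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{RESONANT STEPS AND PINNING IN ANNULAR ARRAYS OF\\ DISCRETE JOSEPHSON ELEMENTS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fluxons circulating in a discrete ring of Josephson junctions can lock to their own radiation, producing steps in the current-voltage characteristic. Linearized theory locates these steps, but gives neither their heights nor their stability. For the full equations, at any lattice spacing, we prove that: i) as the damping $\alpha$ tends to zero, the step of order $m$ has height $(C_m+o(1))\alpha^{m/(m+4)}$, where $C_m$ is computable and is positive for every resonance in the first Brillouin zone; ii) arbitrarily many stable travelling waves coexist at one bias current when $\alpha$ is small; iii) at least $c\alpha^{-2/5}$ travelling waves share one voltage; iv) the threshold bias for travelling waves is of exact order $\min(\alpha,1)$. The last two results settle two conjectures of Katriel, the first negatively and the second affirmatively.
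\end{abstract}

\section*{I. INTRODUCTION}

Rings of underdamped tunnel junctions connected in parallel can be fabricated with closely controlled parameters and loaded with a fixed number of flux quanta. They are among the cleanest laboratory realizations of a driven nonlinear lattice. Their resonances are also of interest for millimeter-wave sources, whose power is tied to the bias current that a resonance can absorb. In his 1994 review, Parmentier \cite{Parmentier} identified the interaction of localized states with other excitations as one of the features that separate discrete arrays from continuous junctions. In one dimension, its main signature is a series of sub-steps in the current-voltage characteristic. The positions of these steps have long been understood from linearized or truncated equations. Here we derive their heights and their stability from the full equations, and we show that discreteness also imposes a threshold on fluxon motion, however weak the damping.

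\section*{II. ANNULAR ARRAYS}

Neglecting surface losses, a ring of $N\ge2$ junctions with lattice spacing $a$ and $M$ trapped fluxons is described, in the normalization of \cite{Parmentier}, by
\begin{equation}
\ddot\phi_n+\alpha\dot\phi_n+\sin\phi_n=a^{-2}(\phi_{n-1}-2\phi_n+\phi_{n+1})+\gamma ,\qquad \phi_{n+N}=\phi_n+2\pi M . \tag{1}
\end{equation}
Here $\alpha>0$ is the quasi-particle damping and $\gamma$ is the bias current. A \emph{travelling wave} is a solution $\phi_n=u(\omega t+pn)$ with $p=2\pi M/N$, $\omega>0$ and $u(\xi+2\pi)=u(\xi)+2\pi$. Its dc voltage is $\omega$, and we identify waves that differ by a translation of $\xi$. The profile satisfies
\begin{equation}
R:=\omega^2u''+\alpha\omega u'-a^{-2}\Delta_pu+\sin u-\gamma=0 , \tag{2}
\end{equation}
where $\Delta_pu=u(\xi+p)-2u(\xi)+u(\xi-p)$. We assume that $M$ and $N$ are coprime. Since Eq.~(2) involves only $M/N$, this matters only for stability, apart from excluding the single-pendulum case $N\mid M$. The symmetries $\phi_n\to\phi_n+2\pi n$ and $n\to-n$ allow us to take $0<p\le\pi$. Writing $\av{\cdot}$ for the mean over a period, we have for any profile
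\begin{equation}
W:=\av{Ru'}=\alpha\omega\av{u'^2}-\gamma , \tag{3}
\end{equation}
so that $W=0$ expresses the balance of power. The linear part of Eq.~(2) multiplies $e^{ik\xi}$ by $d_k=\Omega_k^2-k^2\omega^2+i\alpha\omega k$. It therefore resonates at the voltages $\omega_m$, where
\begin{equation}
\Omega_k=\frac2a\Bigl|\sin\frac{kp}{2}\Bigr| ,\qquad \omega_m=\frac{\Omega_m}{m}\quad(m\ge1,\ N\nmid m). \tag{4}
\end{equation}

Radiation from a fluxon in a discrete chain was observed numerically by Currie \emph{et al.} \cite{Currie} and analyzed by Peyrard and Kruskal \cite{PK}. Ustinov \emph{et al.} \cite{UCM} showed that locking to this radiation produces sub-steps in a ring, and located them from the dispersion relation of small oscillations, which gives $m\omega=(1+\Omega_m^2)^{1/2}$. The steps were measured by van der Zant \emph{et al.} \cite{Zant}, and studied further by Watanabe \emph{et al.} \cite{Watanabe} and by Strunz and Elmer \cite{SE}. The voltages of Eq.~(4), in which the plasma term has averaged out, are familiar from this literature.

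Step heights have been obtained by approximation. Keeping one harmonic of the wave gives Bessel-function equations for the step $m=1$ \cite{Watanabe,SE}, much as in Kulik's theory of Fiske steps \cite{Kulik}. The exponent $1/5$ proved below for that step can be read off from such equations. For $m\ge2$, however, a single harmonic receives no drive at all. Duwel \emph{et al.} \cite{Duwel} kept two harmonics, while Weiss and Elmer \cite{WE}, in a related model, expanded in the strength of the sine term. These approximations come without error estimates as $\alpha\to0$.

On the rigorous side, Baesens and MacKay \cite{BM} obtained a globally stable wave for $\alpha>2(1+2/a^2)^{1/2}$ whenever there is no static solution. For arbitrary damping, Katriel \cite{K05} proved that a wave exists for every $\omega>0$ with a suitable $\gamma$, and also for every $\gamma>1$. He later found multiple waves in the continuous annular junction \cite{K07}. In Sec.~3 of the arXiv version of \cite{K05} he asked for conditions that ensure a stable wave, and whether bistability occurs at small damping. He also made two conjectures there: that the wave of given voltage is unique, and that
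\[
\gamma_0(\alpha)=\inf\{\gamma:\text{a travelling wave exists}\}
\]
is always positive. We know of no subsequent solution of these problems.

In what follows, $c$ and $C$ are positive constants that may depend on $N,M,a,m$, but not on $\alpha$ or $\gamma$. If $\omega$ stays in a compact set that avoids $0$ and all the $\omega_m$, then $|d_k|\ge ck^2$ for $k\neq0$. Since $|\sin u|\le1$, Eqs.~(2-3) then give $\gamma\le C\alpha$. Steps rise out of this ohmic background. We fix a small $\delta>0$, depending on $m$, and define the \emph{height} $H_m(\alpha)$ as the supremum of $\gamma$ over all waves with $|\omega-\omega_m|\le\delta$.

\begin{theorem}
Let $N\nmid m$. There is a real trigonometric polynomial $P_m$, given by Eq.~(12), such that as $\alpha\to0$
\begin{equation}
H_m(\alpha)=\Bigl[\bigl(\max|P_m|\bigr)^{\frac4{m+4}}\Bigl(\frac{m\Omega_m}{2}\Bigr)^{\frac m{m+4}}+o(1)\Bigr]\,\alpha^{\frac m{m+4}} . \tag{5}
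\end{equation}
If $mp\le\pi$, then $P_m\not\equiv0$. Moreover, for every sufficiently large $m$ prime to $N$ there is an integer $l\ge1$ such that $H_m(\alpha)\ge c\,\alpha^{lm/(lm+4)}$ for small $\alpha$.
\end{theorem}

We call a wave \emph{stable} if it is orbitally asymptotically stable in the full $2N$-dimensional phase space of Eq.~(1).

\begin{theorem}
(i) If $N\neq4$, $m$ is prime to $N$ and $P_m\not\equiv0$, then Eq.~(5) remains true when the supremum is taken over stable waves only.

(ii) For every $N,M,a$ and every integer $L$ there is $I>0$ with the following property. For all sufficiently small $\alpha$, the ring has at the bias $\gamma=\alpha I$ at least $L$ stable waves with different voltages, and at least $L$ unstable waves.
\end{theorem}

\begin{theorem}
For all small $\alpha$ there are at least $c\alpha^{-2/5}$ distinct travelling waves whose voltage is exactly $\omega_1$.
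\end{theorem}

\begin{theorem}
For all $\alpha>0$ we have $c\min(\alpha,1)\le\gamma_0(\alpha)\le C\min(\alpha,1)$.
\end{theorem}

Besides standard analysis and elementary facts on roots of unity, the proofs use the following result.

\medskip\noindent\textbf{Ax's theorem} (\cite{Ax}, Theorem 3). \emph{If the power series $v_1,\dots,v_n\in t\,\mathbb C[[t]]$, $n\ge1$, are linearly independent over $\mathbb Q$, then the field $\mathbb C(v_1,\dots,v_n,e^{v_1},\dots,e^{v_n})$ has transcendence degree at least $n+1$ over $\mathbb C$.}

\section*{III. LARGE-AMPLITUDE WAVES}

High on a step, one harmonic of the wave is large. The junction phases then move so fast that the supercurrent averages out, except near the turning points of that harmonic. We use this to reduce Eq.~(2) to one scalar equation. The first point is that only one harmonic resonates at a time. Put $s_k=a\Omega_k=|1-e^{ikp}|$.

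\begin{lemma}
The voltages $\omega_m$ are all distinct.
\end{lemma}

\begin{proof}
If $\omega_k=\omega_m$, then $s_k/s_m=k/m$. Up to a root of unity, $s_k$ equals $1-\zeta$, where $\zeta$ is a root of unity of some order $n>1$. For a prime $\ell$, the $\ell$-adic valuation of $1-\zeta$ is $1/\varphi(n)$ if $n$ is a power of $\ell$, and zero otherwise \cite{Wash}. It thus lies in $[0,1]$, and equals $1$ only for $\ell=n=2$. The valuations of $k/m$ are integers, so $k/m\in\{\frac12,1,2\}$. The ratios $2$ and $\frac12$ are excluded because $s_{2m}=2s_m|\cos(mp/2)|<2s_m$, and likewise for $k$.
\end{proof}

Fix $m$, and let $\mathcal X$ be the span of $1,\sin m\xi,\cos m\xi$. After a translation of $\xi$, any profile can be written as
\begin{equation}
u=\theta+w,\qquad \theta=\xi+\psi+A\sin m\xi,\qquad A\ge0,\quad w\perp\mathcal X . \tag{6}
\end{equation}
Let $\|\cdot\|_{\pm1}$ be the norms of the periodic Sobolev spaces $H^{\pm1}$. Recall that $H^1$ is a Banach algebra and that $\|hv\|_{-1}\le C\|h\|_{-1}\|v\|_1$.

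Let $G$ annihilate $\mathcal X$ and divide every other Fourier coefficient by $d_k$. By Lemma~1, and since $\omega_k\to0$, we have $|d_k|\ge ck^2$ for $k\ne0,\pm m$. This holds for all complex $\omega,\alpha$ with $|\omega-\omega_m|\le2\delta$ and $|\alpha|$ small. Hence $G:H^{-1}\to H^1$ is bounded and analytic in these parameters. The component of Eq.~(2) orthogonal to $\mathcal X$ reads
\begin{equation}
w=-GS,\qquad S=\frac{h_+e^{iw}-h_-e^{-iw}}{2i}, \tag{7}
\end{equation}
with $h_\pm=e^{\pm i\theta}$. For \emph{any} pair $h_\pm$ that is small in $H^{-1}$, the contraction principle gives a unique small solution of Eq.~(7). It is analytic in $(h_+,h_-,\omega,\alpha)$, and
\[
\|w\|_1+\|S\|_{-1}\le C(\|h_+\|_{-1}+\|h_-\|_{-1}).
\]

The turning points of $\sin m\xi$ carry the measures
\[
\mu_\pm=\frac{2\pi}{m}\sum_{j=0}^{m-1}\delta\Bigl(\xi\mp\frac{\pi}{2m}-\frac{2\pi j}{m}\Bigr).
\]

\begin{lemma}
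Put $B=A-\pi/4$. As $\mathrm{Re}\,A\to\infty$ with $|\mathrm{Im}\,A|\le1$,
\begin{equation}
(2\pi A)^{1/2}e^{iA\sin m\xi}-\bigl(e^{iB}\mu_++e^{-iB}\mu_-\bigr)\to0\quad\text{in }H^{-1}. \tag{8}
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be real, and integrate the left side from $0$ to $\xi\in[0,2\pi]$. The result is uniformly bounded by van der Corput's lemma. By stationary phase, it tends to zero unless $\xi$ is a turning point \cite{Stein}. It therefore tends to zero in $L^2$ and at $\xi=2\pi$, which gives Eq.~(8). For complex $A$, multiply by the smooth function $e^{-\mathrm{Im}A\,\sin m\xi}$.
\end{proof}

It follows that $\|e^{\pm i\theta}\|_{-1}\le C\varepsilon$, where $\varepsilon=|A|^{-1/2}e^{|\mathrm{Im}\,\psi|}$. Thus $w$ is defined, analytic and $O(\varepsilon)$ on the complex domain
\[
\mathcal D:\qquad \mathrm{Re}\,A>A_0,\quad|\mathrm{Im}\,A|<1,\quad\varepsilon<c,\quad|\alpha|<c .
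\]
With this $w$ we have $R=r_0+r_s\sin m\xi+r_c\cos m\xi$, and
\begin{equation}
\begin{aligned}
r_0&=\av{\sin u}+\alpha\omega-\gamma,\\
r_s&=(\Omega_m^2-m^2\omega^2)A+2\av{\sin u\,\sin m\xi},\\
W&=r_0+\tfrac12mAr_c=\alpha\omega\bigl(1+\tfrac12m^2A^2+\av{w'^2}\bigr)-\gamma .
\end{aligned} \tag{9}
\end{equation}
A second contraction solves $r_s=0$ on $\mathcal D$, giving $\omega=\omega_m+O(\varepsilon/|A|)$. Substituting this, we obtain analytic functions $F=\av{\sin u}$ and $J=\omega\av{u'^2}$ of $(A,\psi,\alpha)$. The remaining conditions for a wave are
\begin{equation}
\gamma=\alpha J=\alpha\omega+F . \tag{10}
\end{equation}

No wave with $|\omega-\omega_m|\le\delta$ and large $A$ is missed by this construction. Indeed, $|\sin u|\le1$ gives $\|w\|_1\le C$. Lemma~2 then gives $\|\sin u\|_{-1}\le CA^{-1/2}$, so that $w$ is the small solution of Eq.~(7). Waves with bounded $A$ have $\gamma=O(\alpha)$.

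We next determine the size of $F$. Translation by $2\pi/m$ shows that $F$ has period $2\pi/m$ in $\psi$. For $\alpha=0$, the symmetry $u(\xi)\to-u(-\xi)$ shows that $F$ is odd in $\psi$. Also, $F$ is bounded on $\mathcal D$, where $|\mathrm{Im}\,\psi|$ can be as large as $\log(c|A|^{1/2})$. Shifting the contour in the Fourier integrals gives
\begin{equation}
F(A,\psi,0)=\sum_{l\ge1}F_l(A)\sin lm\psi,\qquad |F_l(A)|\le C\bigl(C|A|^{-1/2}\bigr)^{lm}. \tag{11}
\end{equation}

The leading term of each $F_l$ can be found on the shifted contour. Let $F_*(x_+,x_-)$ be the mean $\av S$ obtained from Eq.~(7) with
\[
h_+=e^{i\xi}(x_+\mu_++x_-\mu_-),\qquad h_-=0,\qquad\omega=\omega_m,\qquad\alpha=0 .
\]
This function is analytic near the origin and vanishes there. By translation, it is unchanged when $x_+$ and $x_-$ are both multiplied by $e^{2\pi i/m}$. Hence $F_*=\sum_{l\ge1}Q_l$, where $Q_l$ is a homogeneous polynomial of degree $lm$.

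Now let $z=e^{i\psi}(2\pi A)^{-1/2}$ run over a small fixed circle, and let $\mathrm{Re}\,A\to\infty$. Then $e^{-i\theta}\to0$ in $H^{-1}$ and $\omega\to\omega_m$. By Eq.~(8), the difference $F(A,\psi,0)-F_*(ze^{iB},ze^{-iB})$ tends to zero uniformly. Comparing coefficients of $z^{lm}$, we find
\begin{equation}
A^{lm/2}F_l(A)=P_{m,l}(A)+o(1),\qquad P_{m,l}(A)=2i(2\pi)^{-lm/2}Q_l(e^{iB},e^{-iB}). \tag{12}
\end{equation}
The trigonometric polynomial $P_{m,l}$ is real for real $A$, because $F_l$ is. We set $P_m=P_{m,1}$. It is obtained from $m-1$ iterations of Eq.~(7), which involve only the values of $w$ at the $2m$ turning points.

Finally, we eliminate $A$ in favor of $I=\gamma/\alpha$. For $|\mathrm{Im}\,\psi|\le2$ we have $J=\frac12m\Omega_mA^2+O(|A|^{1/2})$. Put $A_I=(2I/m\Omega_m)^{1/2}$. For large $I$, Rouch\'e's theorem shows that $J=I$ has a unique solution $A=A_I+O(A_I^{-1/2})$, analytic in $(\psi,I,\alpha)$. Let $f(\psi;I,\alpha)$ be the value of $F+\alpha\omega-\alpha I$ at this solution. By Eq.~(10), \emph{the waves on the $m$th step at bias $\alpha I$ are the real zeros of $f$.}

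Cauchy's estimate gives $F(A,\psi,\alpha)=F(A,\psi,0)+O(\alpha)$. Hence Eqs.~(11-12) yield
\begin{equation}
f=A_I^{-m/2}\bigl[P_m(A_I)\sin m\psi+o(1)\bigr]-\gamma\,[1+o(1)]\qquad(I\to\infty). \tag{13}
\end{equation}
This holds uniformly for small $\alpha$ and $|\mathrm{Im}\,\psi|\le2$. It may therefore be differentiated in $\psi$ on the real axis.

\section*{IV. STEP HEIGHTS}

We first prove Eq.~(5). Write $P_*=\max|P_m|$ and $K=\frac12\alpha m\Omega_m$, so that $\gamma=KA_I^2$, and fix $0<\eta<1$. If $I$ is large enough, Eq.~(13) shows that $f$ can vanish only when $KA_I^{(m+4)/2}\le P_*+\eta$. This means that
\[
\gamma\le(P_*+\eta)^{4/(m+4)}K^{m/(m+4)} .
\]
Bounded values of $I$ contribute only $\gamma=O(\alpha)$.

Conversely, suppose $P_*>0$. Let $A_I$ be the largest point at which $|P_m|=P_*$ and $KA_I^{(m+4)/2}\le(1-\eta)P_*$. Since $P_m$ is periodic, $KA_I^{(m+4)/2}\to(1-\eta)P_*$ as $\alpha\to0$. Then $A_I^{m/2}f$ is $C^1$-close to $P_*[\pm\sin m\psi-(1-\eta)]$, so $f$ has a zero with $f'(\psi)>0$. Letting $\eta\to0$ proves Eq.~(5).

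It remains to show that the drive does not cancel. For this we set $x_-=0$ in $F_*$. Put
\[
\zeta=e^{2\pi i/m},\qquad t=-\tfrac12e^{i\pi/2m}x_+,\qquad U_j=iw\Bigl(\frac{\pi}{2m}+\frac{2\pi j}{m}\Bigr),\qquad Y_j=t\zeta^je^{U_j}.
\]
Then $F_*(x_+,0)=(i/m)\sum_jY_j$, and Eq.~(7) becomes
\begin{equation}
U=\Gamma Y,\qquad \Gamma(\zeta^{rj})_j=g_r\,(\zeta^{rj})_j,\qquad g_r=\sum_{\substack{k\equiv r\ (\mathrm{mod}\ m)\\k\ne0,\pm m}}\frac1{\Omega_k^2-k^2\omega_m^2}, \tag{14}
\end{equation}
where $\Gamma$ is an $m\times m$ circulant matrix. By uniqueness, $U_j(t)=U_0(\zeta^jt)$. Writing $Y_0=\sum_nE_nt^n$, we have $U_0=\sum_ng_nE_nt^n$. Differentiating $Y_0=te^{U_0}$ gives
\begin{equation}
E_1=1,\qquad(n-1)E_n=\sum_{r=1}^{n-1}r\,g_rE_rE_{n-r},\qquad F_*(x_+,0)=i\sum_{l\ge1}E_{lm}t^{lm}. \tag{15}
\end{equation}
Thus $E_{lm}\ne0$ implies $P_{m,l}\not\equiv0$.

\begin{lemma}
If $mp\le\pi$, then $g_r>0$ for $0<r<m$. Consequently $E_m>0$ and $P_m\not\equiv0$.
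\end{lemma}

\begin{proof}
Put $\nu=mp/2\le\pi/2$ and $b=(\sin2\nu)/2\nu\ge0$. As a function of $x^2$, $\sin^2x$ is strictly concave for $|x|\le\pi/2$, and it attains its maximum at $|x|=\pi/2$. It therefore lies everywhere below its tangent at $\nu^2$:
\[
\sin^2x\le\sin^2\nu+b(x^2-\nu^2).
\]
Taking $x=kp/2$, and noting that $\nu^{-2}\sin^2\nu>b$, we obtain
\[
\Omega_k^2-k^2\omega_m^2\le c\,(m^2-k^2)
\]
for a constant $c>0$. For $0<|k|<m$ the inequality is strict, and both sides are positive because $(\sin x)/x$ decreases on $(0,\pi/2]$. For $|k|>m$ both sides are negative. Taking reciprocals in both cases,
\[
c\,g_r>\sum_{k\equiv r}\frac1{m^2-k^2}=\frac1{2m}\sum_{k\equiv r}\Bigl(\frac1{k+m}-\frac1{k-m}\Bigr)=0 .
\]
Now apply Eq.~(15).
\end{proof}

Outside the first zone the $g_r$ need not have one sign, and we use Ax's theorem instead.

\begin{lemma}
If $m\ge2$ and $g_1\ne0$, then $E_{lm}\ne0$ for some $l$. The condition $g_1\ne0$ holds for all large $m$ prime to $N$. When $N=4$, it also holds for all large $m\equiv2\pmod4$.
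\end{lemma}

\begin{proof}
Suppose that all $E_{lm}$ vanish, so that $\sum_j\zeta^je^{U_j}=0$. The series $U_j=g_1\zeta^jt+\cdots$ are distinct and nonzero. Let $v_1,\dots,v_n$ be a basis of the additive group that they generate. The $e^{U_j}$ are distinct Laurent monomials in $e^{v_1},\dots,e^{v_n}$, so these $n$ exponentials are algebraically dependent. The field $\mathbb C(t,e^{v_1},\dots,e^{v_n})$ therefore has transcendence degree at most $n$. But by Eq.~(14) it contains every $U_j$, and hence every $v_i$. This contradicts Ax's theorem.

For $m$ in a fixed class $m_0$ modulo $N$ we have $g_1=\Phi(1/m)$, where
\[
\Phi(x)=\sum_{j\in\mathbb Z}\frac1{\Omega_{1+jm_0}^2-(j+x)^2\,\Omega_{m_0}^2}
\]
is meromorphic in the plane. If $m_0$ is prime to $N$, choose $j$ with $N\mid1+jm_0$. That term has a double pole at $x=-j$, while the other terms have at most simple poles there. If $N=4$ and $m_0=2$, the terms have the distinct simple poles $-j\pm2^{-1/2}$. In both cases $\Phi\not\equiv0$, so $\Phi$ has no zeros in some punctured neighborhood of the origin.
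\end{proof}

To finish the proof of Theorem~1, suppose that $P_{m,l}\not\equiv0$, and take $A$ large among the maxima of $|P_{m,l}|$. Since $F(A,\psi,0)$ is odd, Eq.~(12) gives
\[
\max_\psi F(A,\psi,0)\ge\tfrac12|F_l(A)|\ge cA^{-lm/2}.
\]
The function $F+\alpha\omega-\alpha J$ is negative at $\psi=0$, where $F=O(\alpha)$. It is positive at the maximizing $\psi$ if $\alpha A^{2+lm/2}$ is below a small constant. Choose the largest $A$ with this property. The intermediate value theorem then gives a solution of Eq.~(10), with $\gamma\ge c\alpha A^2\ge c\alpha^{lm/(lm+4)}$. \qed

\medskip
The first two polynomials are $P_1=-(2/\pi)^{1/2}\sin B$ and $P_2=-(g_1/2\pi)\cos2A$, with $g_1$ evaluated for $m=2$. For $p\le\pi$ and $p\le\pi/2$, respectively, they give
\[
H_1\sim(2/\pi)^{2/5}(\Omega_1\alpha/2)^{1/5},\qquad H_2\sim(g_1/2\pi)^{2/3}(\Omega_2\alpha)^{1/3}.
\]

\begin{proof}[Proof of Theorem 3]
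Take $m=1$ and fix $\omega=\omega_1$ in Eq.~(9). A wave exists, for a suitable $\gamma$, exactly when
\[
\av{\sin u\,\sin\xi}=0,\qquad\av{\sin u}=\alpha\omega\bigl(\tfrac12A^2+\av{w'^2}\bigr).
\]
Replacing $u$ by $\theta$ on the left sides causes an error $O(A^{-1})$. By Eq.~(8), the two conditions become
\[
\cos B\cos\psi=o(1),\qquad\sin B\sin\psi=o(1)+O(\alpha A^{5/2}),
\]
with continuous right sides, where $o(1)$ refers to $A\to\infty$.

Consider the square $|B-\frac\pi2-2\pi j|\le\frac\pi4$, $|\psi|\le\frac\pi4$. The first left side has opposite signs, and modulus at least $\frac12$, on the two edges where $B$ is constant. The second has the same property on the other two edges. By the Poincar\'e--Miranda theorem there is a solution in every such square with $C\le A\le c\alpha^{-2/5}$. Different squares give different amplitudes $A$, and hence different waves.
\end{proof}

\section*{V. STABILITY}

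Call $m$ \emph{admissible} if either $N\ne4$ and $m$ is prime to $N$, or $N=4$ and $m\equiv2\pmod4$.

\begin{lemma}
Let $m$ be admissible, $I$ large and $\alpha>0$ small. The wave corresponding to a zero of $f$ is stable if $f'(\psi)>0$, and unstable if $f'(\psi)<0$.
\end{lemma}

\begin{proof}
Small perturbations $\chi_n=\chi_{n+N}$ obey
\[
\ddot\chi_n+\alpha\dot\chi_n+\cos u(\omega t+pn)\,\chi_n=a^{-2}(\chi_{n-1}-2\chi_n+\chi_{n+1}).
\]
Let $\tau=2\pi/N\omega$ and $n_0M\equiv1\pmod N$. The map $\chi_n(t)\mapsto\chi_{n-n_0}(t+\tau)$ defines a real $2N\times2N$ matrix $\mathcal M$ on solutions, and $\mathcal M^N$ is the monodromy matrix. The form $\sum_n(\chi_n\dot{\tilde\chi}_n-\dot\chi_n\tilde\chi_n)$ of two solutions decays as $e^{-\alpha t}$. Hence $e^{\alpha\tau/2}\mathcal M$ is symplectic; this is the usual pairing rule for uniform damping \cite{Dressler}.

As $A\to\infty$, the bounded coefficient $\cos u$ tends weakly to zero. If also $\alpha\to0$, then $\mathcal M$ tends to the corresponding matrix for the free undamped chain. The eigenvalues of that matrix are
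\[
\exp\bigl[2\pi i(\sigma\Omega_k-k\omega_m)/N\omega_m\bigr],\qquad k\ \mathrm{mod}\ N,\quad\sigma=\pm1 .
\]
By Lemma~1, they equal $1$ exactly for the four pairs $(k,\sigma)=(0,\pm),\ (m,+),\ (-m,-)$. We treat the other pairs, which we call nonresonant, first.

\medskip\noindent\emph{Nonresonant modes.} There are none if $N=2$, so let $N\ge3$. We claim that their eigenvalues are distinct. A coincidence between two different nonresonant pairs means that, for suitable integer representatives $k,k'\not\equiv0\pmod N$,
\begin{equation}
\sigma s_k-\sigma's_{k'}=j\,s_m,\qquad j=(k-k')/m . \tag{16}
\end{equation}
Here $j\ne0$, since otherwise the two pairs would be equal. If $N=4$, then $s_k=s_{k'}=\sqrt2$ and $s_m=2$, so Eq.~(16) is impossible.

Now let $m$ be prime to $N$. The numbers $s_k$, $s_{k'}$ and $N/s_m$ are algebraic integers, the last because $\prod_{r=1}^{N-1}(1-e^{2\pi ir/N})=N$. So $Nj$ is an integer, and therefore $j$ is one. Exchanging the pairs if necessary, we take $j>0$. We show that Eq.~(16), whatever the signs $\sigma,\sigma'$, forces
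\[
j=2,\qquad k\equiv m,\qquad k'\equiv-m\pmod N .
\]
Equation~(16) then gives $\sigma=+$, so that $(k,\sigma)$ is resonant, a contradiction.

For $N\ne6$ there is an integer prime to $N$ strictly between $N/4$ and $3N/4$: one of $(N+1)/2$, $N/2+1$, $N/2+2$ will do. An automorphism of $\mathbb Q(e^{i\pi/N})$ replaces $M$ in Eq.~(16) by any other residue prime to $N$, and otherwise changes only the signs. We may therefore assume that $\cos mp<0$, that is, $s_m>\sqrt2$. Since $s_k+s_{k'}\le4$, this gives $j\le2$.

The points $1,e^{ikp},e^{ik'p}$ are then distinct, and so
\[
|s_k-s_{k'}|<s_{jm}<s_k+s_{k'} .
\]
This excludes $j=1$. As $s_{2m}\le2s_m$, it leaves only $j=2$ with $s_k+s_{k'}=2s_m$. Putting $x=(k'+m)p/2$ and $\nu=mp/2$, this last equation reads
\[
\max\bigl(|\sin x\cos\nu|,\,|\cos x\sin\nu|\bigr)=|\sin\nu| .
\]
Since $|\cos\nu|<|\sin\nu|$, we get $|\cos x|=1$. Hence $k'\equiv-m$ and $k\equiv m$.

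For $N=6$ we have $s_m=1$, and $s_k=1,\sqrt3,2$ for $k\equiv\pm1,\pm2,3$, respectively. Rationality forces $k$ and $k'$ to be odd, so $j$ is $2$ or $4$. The value $4$ would need $k\equiv k'\equiv3$, contrary to $k-k'=4m$. The value $2$ needs $s_k=s_{k'}=1$, and then $k-k'=2m$ gives $k\equiv m$, $k'\equiv-m$. This proves the claim.

The spectrum of a real symplectic matrix is symmetric under reflection in the unit circle, so a simple eigenvalue cannot leave that circle under a small perturbation. Hence $2N-4$ eigenvalues of $\mathcal M$ have modulus $e^{-\alpha\tau/2}<1$.

\medskip\noindent\emph{Resonant modes.} An eigenvector of $\mathcal M$ with eigenvalue $e^{\lambda\tau}$ has the form $\chi_n=e^{\lambda t}y(\omega t+pn)$. Here $y$ is $2\pi$-periodic and lies in the kernel of
\begin{equation}
T(\lambda)=(\lambda+\omega\partial_\xi)^2+\alpha(\lambda+\omega\partial_\xi)-a^{-2}\Delta_p+\cos u . \tag{17}
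\end{equation}
The converse also holds. Multiplication by $\cos u$ has norm $O(A^{-1/2})$ from $H^1$ to $H^{-1}$. Thus, for $\lambda$ in a small fixed disk, the compression of $T(\lambda)$ to $\mathcal X^\perp$ is invertible.

For $x\in\mathcal X$, define $\Sigma(\lambda)x=T(\lambda)(x+y)$, where $y\in\mathcal X^\perp$ is chosen so that the result lies in $\mathcal X$. The eigenvalues of $\mathcal M$ near $1$ correspond to the zeros of $D=\det\Sigma$. This function is real for real $\lambda$, and it tends uniformly to $\lambda^4(\lambda^2+4\Omega_m^2)$. The transpose of $T(\lambda)$ is $T(-\alpha-\lambda)$, so $D(\lambda)=D(-\alpha-\lambda)$. Also $T(0)u'=0$. By Rouch\'e's theorem,
\begin{equation}
D(\lambda)=\lambda(\lambda+\alpha)(\lambda^2+\alpha\lambda+\kappa)\,D_1(\lambda), \tag{18}
\end{equation}
where $\kappa$ is real and small, $D_1$ has no zeros in the disk, and $D_1(0)\to4\Omega_m^2$.

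To find $\kappa$, regard $r=(r_0,r_s,r_c)$ as a function of independent variables $(\psi,A,\omega)$, with $\alpha$ and $\gamma$ fixed. By definition, $\Sigma(0)1=\partial_\psi r$ and $\Sigma(0)\sin m\xi=\partial_Ar$. The projection of $u'$ on $\mathcal X$ is $e=1+mA\cos m\xi$, and $\Sigma(0)e=0$.

Next, $T'(0)u'=2\omega u''+\alpha u'$ is the $\omega$-derivative of $R$ at fixed $u$. Both $\Sigma'(0)e$ and $\partial_\omega r$ therefore have the form $T'(0)u'+T(0)y$, with $y\in\mathcal X^\perp$ chosen so that the sum lies in $\mathcal X$. Hence they are equal. Using the basis $1,\sin m\xi,e$, and then Eq.~(9), we obtain
\begin{equation}
D'(0)=\frac1{mA}\frac{\partial(r_0,r_s,r_c)}{\partial(\psi,A,\omega)}=\frac2{m^2A^2}\frac{\partial(r_0,r_s,W)}{\partial(\psi,A,\omega)}=\frac{2f'(\psi)}{m^2A^2}\,\frac{\partial(r_s,W)}{\partial(A,\omega)} . \tag{19}
\end{equation}
The last step holds because $f$ is the restriction of $r_0$ to $r_s=W=0$.

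By Eq.~(9) and Cauchy's estimates,
\[
\partial_Ar_s=O(A^{-1/2}),\quad\partial_\omega r_s\sim-2m^2\omega A,\quad\partial_AW\sim\alpha\omega m^2A,\quad\partial_\omega W=O(\alpha A^2).
\]
Thus $D'(0)=4\alpha\Omega_m^2f'(\psi)[1+o(1)]$. Comparison with Eq.~(18) gives $\kappa=f'(\psi)[1+o(1)]$.

If $\kappa<0$, then $D$ has a positive zero and the wave is unstable. If $\kappa>0$, all eigenvalues of $\mathcal M$ other than $1$ lie inside the unit circle. The eigenvalues $1$ and $e^{-\alpha\tau}$ have equal multiplicities, by the symplectic pairing. The four eigenvalues near $1$ also include a third value, coming from a root of $\lambda^2+\alpha\lambda+\kappa$. So $1$ is simple, and the Andronov--Witt theorem gives stability.
\end{proof}

\begin{proof}[Proof of Theorem 2]
The waves used for the lower bound in Eq.~(5) have $f'(\psi)>0$. This proves (i).

For (ii), use Lemma~4 to choose $L$ admissible orders $m$ for which $F(A,\psi,0)\not\equiv0$. For each of them, $f(\psi;I,0)$ is analytic and not identically zero. Hence the large values of $I$ at which it vanishes for all $\psi$ are isolated. Fix one large $I$ that avoids these values for all $L$ orders.

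For each order, $f(\psi;I,0)$ is then odd, periodic and nonzero. It is therefore positive on an interval $(\psi_0,\psi_1)$ and vanishes at both ends. By Cauchy's estimate, $\partial_\alpha f=-I+O(1)<0$. Near each end, the zero set of $f$ is thus the graph of an analytic function $\alpha(\psi)$ with the sign of $f(\psi;I,0)$. We have $\alpha'(\psi)>0$ just to the right of $\psi_0$, and $\alpha'(\psi)<0$ just to the left of $\psi_1$.

On these graphs $f'=-\alpha'(\psi)\,\partial_\alpha f$. By Lemma~5, every small $\alpha>0$ therefore gives one stable and one unstable wave of each order. Their voltages are $\omega_m+O(I^{-3/4})$, so by Lemma~1 different orders have different voltages.
\end{proof}

\section*{VI. PINNING}

A wave driven by a very small bias would have to move through nearly static configurations. We show that there are too few of these. Let
\[
Z_n(\phi)=a^{-2}(\phi_{n-1}-2\phi_n+\phi_{n+1})-\sin\phi_n ,
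\]
so that $Z=0$ describes the static states at zero bias.

\begin{lemma}
The zeros of $Z$ are isolated.
\end{lemma}

\begin{proof}
Otherwise the complex analytic set $Z=0$ contains a nonconstant holomorphic arc $\phi(t)$. Choose indices $n_1,\dots,n_r$ such that the series $v_j=\phi_{n_j}(t)-\phi_{n_j}(0)$ form a basis of the rational span of all the $\phi_n(t)-\phi_n(0)$. Let $\mathcal K$ be the field of meromorphic germs that are algebraic over $\mathbb C(e^{iv_1},\dots,e^{iv_r})$.

This field contains every $\sin\phi_n$, and so, by $Z=0$, every second difference of $\phi$. On a ring the second differences determine all the $\phi_n-\phi_0$ linearly, so these also lie in $\mathcal K$. Hence $\mathcal K(\phi_0)$ contains all the $v_j$ and $e^{iv_j}$.

By Ax's theorem, $\mathcal K(\phi_0)$ has transcendence degree at least $r+1$. The $e^{iv_j}$ are therefore algebraically independent, and $\phi_0\notin\mathcal K$. It follows that the $r+2$ functions
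\[
1,\ \sin\phi_{n_1},\ \dots,\ \sin\phi_{n_r},\ \phi_0
\]
are linearly independent over $\mathbb C$. But $Z=0$ places all of them in the span of $1,v_1,\dots,v_r$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem 4]
For the upper bound, take Katriel's wave \cite{K05} at a fixed nonresonant voltage. It has $\gamma\le C\alpha$, as noted in Sec.~II. His second existence result gives $\gamma_0\le1$.

For the lower bound, consider any wave. Put $\ell=\max(1,\alpha)$ and $\eta=\gamma/\min(\alpha,1)=\ell\gamma/\alpha$, and suppose that $\eta\le1$. Equation~(3) gives $\omega\le\gamma/\alpha$, so the period exceeds $\ell$. It also gives $\int|\dot\phi|^2dt=2\pi N\eta/\ell$ over one period. On any interval of length $\ell$ we thus have $\int|\dot\phi|\,dt\le C\eta^{1/2}$.

Average Eq.~(1) against a smooth weight $\vartheta\ge0$ of unit integral, supported in this interval, with $\vartheta=O(\ell^{-1})$ and $\dot\vartheta=O(\ell^{-2})$. The derivative terms contribute
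\[
\int(\alpha\vartheta-\dot\vartheta)\,\dot\phi\,dt=O(\eta^{1/2}).
\]
Since $Z$ is globally Lipschitz and $\gamma\le\eta$, it follows that $|Z(\phi(t))|\le C\eta^{1/2}$ at all times.

The set $|Z|\le1$ is compact modulo the shift of all phases by $2\pi$. By Lemma~6, $Z$ has finitely many zeros modulo this shift. If $\eta$ is below a constant depending only on $N,M,a$, the set $|Z|\le C\eta^{1/2}$ therefore lies in a union of small disjoint balls. The wave would remain in one of them, whereas its phases advance by $2\pi$ in each period. Hence $\eta\ge c$.
\end{proof}

\section*{VII. CONCLUSIONS}

The sub-steps of a discrete ring are exact solution branches of the nonlinear equations. In the first Brillouin zone their heights scale as $\alpha^{1/5},\alpha^{1/3},\alpha^{3/7},\dots$, with exponents that depend neither on the lattice spacing nor on the size of the ring. The reason is that the turning points of an oscillation of amplitude $A$ carry a fraction $A^{-1/2}$ of the supercurrent. The $m$th harmonic is driven only at $m$th order in this fraction, while it dissipates at a rate proportional to $\alpha A^2$. Every ring has infinitely many steps that carry stable waves, so the number of coexisting attractors is unbounded as the damping vanishes. Nevertheless, at each fixed damping there is a positive bias below which no wave travels.

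Several questions remain. Outside the first zone we have proved the upper bound in Eq.~(5), but its sharpness depends on $P_m\not\equiv0$. This is a finite test for each $m$, which we have not settled in general. Our limits are taken at fixed $N$ and $a$, and we give no estimate of how small $\alpha$ must be in a long ring. Surface losses, which destroy the pairing of multipliers used in Sec.~V, and the reflections present in open-ended arrays are the natural next effects to include.

\end{document}
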